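\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ee}{\mathfrak e}

\begin{document}

\title{The quasi-neutral relaxation limit of bipolar fluid models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite-energy weak solutions of the bipolar Euler-Poisson system, in any dimension, when the relaxation parameter $\ep$ and the Debye length $\lambda$ vanish together. For non-degenerate pressure laws we identify the threshold $\lambda\sim\ep$. Suppose that $\ep/\lambda\to0$. Then the undoped system converges to the ambipolar diffusion equation for arbitrary finite-energy data, vacuum included. For a nowhere vanishing doping and prepared data, the system converges to smooth solutions of the electroneutral drift-diffusion system, with a rate. If instead $\lambda/\ep\to0$, the second statement is false in dimensions two and three: there are admissible solutions in which thin double layers block the minority current and freeze any given planar density profile. For $p=k\rho^\gamma$ with $\gamma\ge2$, convergence holds when $\ep^{2/\gamma}/\lambda\to0$.
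\end{abstract}

\maketitle

\section{Introduction}

Our subject is the derivation of the electroneutral drift-diffusion system
\begin{equation}\label{DD}
\begin{dcases}
\partial_t\bar\rho_i+\dv(\bar\rho_i\bar u_i)=0,\\
\bar u_i=-\nabla h_i'(\bar\rho_i)+z_i\bar E,\qquad \bar E=E_0-\nabla\bar\phi,\\
\bar\rho_1-\bar\rho_2+D=0
\end{dcases}
\end{equation}
from the bipolar Euler-Poisson system with friction
\begin{equation}\label{EP}
\begin{dcases}
\partial_t\rho_i+\dv(\rho_iu_i)=0,\\
\ep\big(\partial_t(\rho_iu_i)+\dv(\rho_iu_i\otimes u_i)\big)+\nabla p_i(\rho_i)=z_i\rho_iE-\rho_iu_i,\qquad E=E_0-\nabla\phi,\\
-\lambda^2\Delta\phi=\rho_1-\rho_2+D,
\end{dcases}
\end{equation}
as $\ep$ and $\lambda$ tend to zero simultaneously. Both systems are posed in $Q_T=\,]0,T[\times\T$, where $\T=\R^d/\mathbb Z^d$. The two species $i=1,2$ have charges $z_1=1$ and $z_2=-1$, pressures $p_i$ and internal energies $h_i$. The smooth function $D(x)$ is the doping profile, and the constant vector $E_0$ is an applied field. In semiconductors and collisional plasmas both parameters are small, and it is natural to ask whether their relative size matters.

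For fixed $\lambda$, the relaxation limit of \eqref{EP} was obtained by compactness methods in \cite{Natalini,Lattanzio}. Alves and Tzavaras \cite{AT} extended the relative energy method of \cite{LT} to two species. They proved that dissipative weak solutions converge to smooth solutions of the bipolar drift-diffusion system that stay away from vacuum. For large smooth solutions of the one-fluid model, see \cite{PSX}. The quasi-neutral limit has been studied for the drift-diffusion equations in \cite{GLMS,JP,WXM}, and for the frictionless two-fluid system in \cite{JLLJ,AT2}, where the limit is a single compressible fluid. The closest earlier result on the joint limit is due to Gasser and Marcati \cite{GM}, who obtained a nonlinear diffusion equation in one space dimension by compensated compactness. We know of no result on the joint limit for weak solutions in several dimensions. The estimate of \cite{AT} has a Gronwall constant of order $1/\lambda$, so it permits only a logarithmic decay of $\lambda$. The loss comes from the electric term singled out in \cite{AT}, which is present because the two fluids have different velocities.

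We show that this term is a real obstruction, and we determine when it acts. For pressures with $\inf h_i''>0$ the results are as follows.
\begin{itemize}
\item If $\ep\ll\lambda$ and $D\equiv0$, weak solutions with bounded initial energy converge to the solution of the ambipolar diffusion equation. The data need not be prepared, vacuum is allowed, and no regularity of the limit is assumed (Theorem \ref{thmA}).
\item If $\ep\ll\lambda$ and $D$ vanishes nowhere, the relative energy with respect to a smooth solution of \eqref{DD} is bounded by a multiple of its initial value plus $\ep/\lambda+\lambda$ (Theorem \ref{thmB}).
\item If $\lambda\ll\ep$, convergence fails, for the currents and for the densities, even for constant $D\neq0$ and data that converge in energy to a smooth state (Theorem \ref{thmC}).
\end{itemize}

The main step is an estimate at the Debye scale, Proposition \ref{debye}. It shows that the charge density and the density fluctuations below the length $\lambda$ are $O(\sqrt\ep+\lambda)$ in $L^2(Q_T)$. To prove it, we test the momentum equations with the optimal displacement of one step of the Jordan-Kinderlehrer-Otto scheme \cite{JKO} for the heat equation, with a time step comparable to $\lambda^2$. Several ingredients are borrowed:
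\begin{itemize}
\item second-order differentiation of the Wasserstein distance along damped Euler flows \cite{CCT};
\item displacement convexity \cite{McCann};
\item the use of an auxiliary gradient flow as a test direction \cite{MMS};
\item estimates of Poisson fields along displacement interpolations \cite{Loeper}.
\end{itemize}
The electric energy is not displacement convex. The new point is that its convexity defect can be absorbed without any pointwise bound on the densities. The counterexample combines an explicit stationary subsolution with convex integration \cite{DS,Feireisl}. It is a fluid counterpart of the anomalous resistivity attributed to double layers in plasma physics \cite{SO}.

Section \ref{sec:models} describes the models and section \ref{sec:main} states the results. Convergence is proved in section \ref{sec:conv}, and the counterexample is built in section \ref{sec:fail}.

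\section{Bipolar fluid models}\label{sec:models}

The internal energies are $h_i(r)=r\int_1^rp_i(s)s^{-2}ds$, so that $rh_i''=p_i'$ and $rh_i'=p_i+h_i$. For a function $F$ we write $F(r|s)=F(r)-F(s)-F'(s)(r-s)$.

\subsection{Electroneutral drift-diffusion}
In \eqref{DD} the potential is a Lagrange multiplier for the neutrality constraint. Adding the two velocity laws eliminates it and gives the \emph{ambipolar relation}
\begin{equation}\label{amb}
\bar u_1+\bar u_2=-\nabla\big(h_1'(\bar\rho_1)+h_2'(\bar\rho_2)\big).
\end{equation}
If $D\equiv0$, the common density $\rho$ therefore solves the ambipolar diffusion equation
\begin{equation}\label{PME}
2\,\partial_t\rho=\Delta P(\rho),\qquad P=p_1+p_2 .
\end{equation}
By a solution of \eqref{PME} we mean a nonnegative distributional solution, weakly continuous on $[0,T]$, with $P(\rho)\in L^1(0,T;W^{1,1})$ and $|\nabla P(\rho)|^2/\rho\in L^1(Q_T)$. It is determined by its initial value (see the appendix).

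\subsection{Bipolar Euler-Poisson}
Apart from $\lambda$, $D$ and $E_0$, system \eqref{EP} has the scaling of \cite{AT}, in which $\ep$ is the square of the collision time. We use the notation
\[
j_i=\rho_iu_i,\qquad q=\rho_1-\rho_2+D,\qquad
\mathcal E=\int_{\T}\sum_i\Big(\frac\ep2\rho_i|u_i|^2+h_i(\rho_i)\Big)+\frac{\lambda^2}2|\nabla\phi|^2\,dx .
\]
The sum of the momentum equations is
\begin{equation}\label{sum}
\sum_i\Big(\ep\partial_tj_i+\ep\dv(\rho_iu_i\otimes u_i)+\nabla p_i(\rho_i)+j_i\Big)
=\lambda^2\dv\Big(E\otimes E-\tfrac12|E|^2I\Big)-DE .
\end{equation}

\subsection{The relative energy and the drag}
The relative energy with respect to a positive solution of \eqref{DD} is
\[
\Psi(t)=\int_{\T}\sum_i\Big(\frac\ep2\rho_i|u_i|^2+h_i(\rho_i|\bar\rho_i)\Big)+\frac{\lambda^2}2|\nabla\phi|^2\,dx .
\]
Computing its evolution as in \cite{AT} produces the term
\[
\int_{\T}(\rho_2-\bar\rho_2)(\bar u_1-\bar u_2)\cdot\nabla\phi\,dx ,
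\]
whose direct bound is $\Psi/\lambda$. It is the work of a drag between the two fluids, created by correlated fluctuations of density and field.

The following heuristic explains the threshold. A layer of width $\lambda$, in which the density varies by $O(1)$ and the field has size $1/\lambda$, exerts a drag of order one per unit area. To persist, it needs a kinetic stress $\ep\rho_i|u_i|^2$ of order one, and friction then dissipates energy at the rate $\lambda/\ep$. The flow can afford this only if $\lambda\lesssim\ep$.

\section{Statement of the main results}\label{sec:main}

We assume throughout that $p_i\in C^\infty(]0,\infty[)\cap C([0,\infty[)$ and $p_i(0)=0$. We also assume that, for some $\beta\ge0$ and $c,C>0$,
\begin{equation}\label{P}
0\le p_i''(r)\le C\,\frac{p_i'(r)}r,\qquad h_i''(r)\ge c\,\min\{r,1\}^\beta\qquad(r>0).
\end{equation}
Set
\[
\alpha=\frac2{\beta+2}.
\]
The non-degenerate case $\beta=0$, $\alpha=1$ includes $kr^2$, as well as $r+r^\gamma$ and $r^2+r^\gamma$ for every $\gamma\geq2$. For $kr^\gamma$ with $\gamma\ge2$ one has $\alpha=2/\gamma$.

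\begin{definition}\label{def}
A \emph{dissipative weak solution} of \eqref{EP} is a distributional solution with the following properties. The densities are nonnegative and have positive mass. The pairs $(\rho_i,j_i)$ are continuous from $[0,T]$ to $\mathcal D'(\T)$. The functions $h_i(\rho_i)$ and $\rho_i|u_i|^2$ belong to $L^\infty(0,T;L^1)$. Finally, $\mathcal E(0)<\infty$ and, for a.e.\ $t$,
\begin{equation}\label{EI}
\mathcal E(t)+\int_0^t\!\!\int_{\T}\sum_i\rho_i|u_i|^2\le\mathcal E(0)+\int_0^t\!\!\int_{\T}(j_1-j_2)\cdot E_0 .
\end{equation}
\end{definition}

Unlike \cite{AT}, we do not require strong continuity in time. By \eqref{P} the densities lie in $L^\infty(0,T;L^2)$, so $\rho_iE$ is integrable.

\begin{theorem}\label{thmA}
Let $d\ge1$ and $D\equiv0$. Let $\ep_n,\lambda_n\to0$ with $\ep_n^\alpha/\lambda_n\to0$. Consider dissipative weak solutions of \eqref{EP} with these parameters, with bounded initial energies, and with $\rho_1^n(0)\rightharpoonup\rho_0$ in $L^2$. Then
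\[
\rho_1^n,\ \rho_2^n\to\rho\quad\text{in }L^1(Q_T),\qquad j_1^n+j_2^n\rightharpoonup-\nabla P(\rho)\quad\text{in }L^{4/3}(Q_T),
\]
where $\rho$ is the solution of \eqref{PME} with initial value $\rho_0$.
\end{theorem}

\begin{theorem}\label{thmB}
Let $d\ge1$ and let $D$ vanish nowhere. Let $(\bar\rho_i,\bar u_i,\bar\phi)$ be a smooth solution of \eqref{DD} on $[0,T]\times\T$ with $\bar\rho_i>0$. There is $C>0$ such that, for all $\ep,\lambda\in\,]0,1]$, every dissipative weak solution of \eqref{EP} with $\Psi(0)\le1$ satisfies
\begin{equation}\label{rate}
\operatorname*{ess\,sup}_{0<t<T}\Psi(t)+\int_{Q_T}\sum_i\rho_i|u_i-\bar u_i|^2\le C\Big(\Psi(0)+\frac{\ep^\alpha}\lambda+\lambda\Big).
\end{equation}
\end{theorem}

\begin{theorem}\label{thmC}
Let $d\in\{2,3\}$, let $D>0$ be constant, and let $E_0=(e_0,0,\dots,0)\ne0$. Let $\rho_0=\rho_0(x_1)$ be smooth, periodic and positive. Suppose that $\ep_n,\lambda_n\to0$ and $\lambda_n/\ep_n\to0$. Then, for large $n$, there are dissipative weak solutions of \eqref{EP} such that:
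\begin{enumerate}
\item[(i)] the densities are smooth, independent of time, uniformly bounded above and away from zero, and converge in $L^2$ to $(\rho_0,\rho_0+D)$;
\item[(ii)] the kinetic and electric energies tend to zero, at $t=0$ and for a.e.\ $t$;
\item[(iii)] $j_1^n\to0$ and $j_2^n\to-DE_0$ in $\mathcal D'(Q_T)$.
\end{enumerate}
\end{theorem}

In Theorem \ref{thmC} one has $\Psi(0)\to0$ relative to the smooth state $(\rho_0,\rho_0+D)$, yet the limit does not solve \eqref{DD}. Indeed, $\bar u_1=0$ would make $\bar E$ a gradient, whereas its mean is $E_0$.

If $\rho_0$ is not constant, the limit densities are wrong as well. A solution of \eqref{DD} with these stationary densities would have a potential depending only on $x_1$, and hence constant fluxes. Then \eqref{amb} would be an autonomous first-order equation for $\rho_0$, and such an equation has no nonconstant periodic solution.

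Thus, when $\beta=0$, the threshold $\lambda\sim\ep$ in Theorem \ref{thmB} is sharp. We do not decide the borderline case $\lambda\asymp\ep$, the optimality of $\alpha$ when $\beta>0$, or the necessity of the scaling condition in Theorem \ref{thmA}. Sign-changing doping, boundaries and exponents $\gamma<2$ are not treated. Theorem \ref{thmC} concerns weak solutions only.

\section{Convergence in the joint limit}\label{sec:conv}

In this section $D$ is either identically zero or nowhere zero, and $\ep,\lambda\le1$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ may depend on $d$, $T$, $p_i$, $D$, $E_0$ and a bound for $\mathcal E(0)$, but not on $\ep$ or $\lambda$. Integrals with no domain indicated are over $\T$. With a small constant $\kappa_0\leq1$, to be fixed in Lemma \ref{static}, we set
\begin{equation}\label{scales}
\kappa=\kappa_0\,\ep^{(1-\alpha)/2},\qquad \ell=\kappa\lambda,\qquad\delta=\ep+\ell^2,\qquad\ee=\frac{\ep^\alpha}\lambda+\lambda .
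\end{equation}
Then $\delta/(\kappa\ell)\approx\ee$, and each of $\delta/\ell$, $\delta/\kappa^2$, $\sqrt\ep$, $\ell$ is $O(\ee)$. When $\beta=0$, the length $\ell$ is a fixed small multiple of $\lambda$.

\subsection{Auxiliary results}
We omit the species index when only one species is involved. For $r,s\ge0$ and $m=\max\{r,s\}$, define
\[
\dd(r,s)=\frac{p'(m)}m(r-s)^2,\qquad\theta(r)=\int_0^r\sqrt{h''(s)}\,ds ,
\]
with $\dd(0,0)=0$. By \eqref{P}, $\dd(r,s)\gtrsim\min\{m,1\}^\beta(r-s)^2$.

\begin{lemma}\label{elem}
One has $p(r)\approx rp'(r)$ and $r^2+p(r)\le C(h(r)+C)$. Moreover,
\begin{equation}\label{dequiv}
0\le p(r|s)\lesssim\dd(r,s)\lesssim h(r|s),\qquad\dd(r,s)\approx(\theta(r)-\theta(s))^2 .
\end{equation}
If $0\le g\le2m^2$, then
\begin{equation}\label{young}
\kappa^2g\le\kappa_0^2\big(\min\{m,1\}^\beta g+2\ep\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $p'$ is nondecreasing and satisfies $p'(2r)\lesssim p'(r)$. This gives the first two claims, and also $h''\approx p'(m)/m$ on $[m/2,m]$.

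The lower bounds for $h(r|s)$ and $|\theta(r)-\theta(s)|$ follow by restricting their integral representations to the upper half of the interval between $r$ and $s$. The upper bounds are immediate when $\min\{r,s\}\ge m/2$. Otherwise they follow from $p(r|s)\le mp'(m)$ and $\theta(m)\le2\sqrt{mp'(m)}$.

Finally, \eqref{young} is clear if $\min\{m,1\}^\beta\ge\ep^{1-\alpha}$. If not, then $m^2<\ep^\alpha$, and so $\ep^{1-\alpha}g\le2\ep$.
\end{proof}

From \eqref{EI}, conservation of mass and Young's inequality we obtain
\begin{equation}\label{apriori}
\operatorname*{ess\,sup}_t\int\big(\ep\rho_i|u_i|^2+\rho_i^2+p_i(\rho_i)+\lambda^2|E|^2\big)+\int_{Q_T}\rho_i|u_i|^2\lesssim1 .
\end{equation}
In particular $\ep\|j_i(t)\|_{L^1}\lesssim\sqrt\ep$.

For a density $\rho$, define
\[
\mathcal G(\rho)=\min_\sigma\Big\{\tfrac12W_2^2(\rho,\sigma)+\ell^2\int\sigma\log\sigma\Big\}.
\]
Here $W_2$ is the quadratic Wasserstein distance on $\T$, and $\sigma$ has the same mass as $\rho$. We need the following known facts. The optimality condition is in \cite{JKO} and \cite[Section 8.3]{Sant}. It makes $\sigma$ positive and Lipschitz, and smoothness then follows by iterating the periodic regularity theorem of \cite{Cordero}.

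\begin{proposition}\label{jko}
If $\rho$ is smooth and positive, then so is the minimizer $\sigma$. With $f=\ell^2\log\sigma$, one has $I+\nabla^2f>0$. The optimal map from $\sigma$ to $\rho$ is the diffeomorphism $y\mapsto y+\nabla f(y)$.
\end{proposition}

Let $Y$ be the inverse of this map, and let $\xi(x)=x-Y(x)=\nabla f(Y(x))$. Then $\nabla Y$ is symmetric and positive definite, and
\begin{equation}\label{xi}
|\xi|\le\sqrt d,\qquad\nabla\xi\le I,\qquad\det\nabla Y=\frac\rho{\sigma\circ Y}.
\end{equation}
Convexity of $f+|\cdot|^2/2$ gives $f(x)\ge f(Y(x))+|\xi(x)|^2/2$. Equivalently,
\begin{equation}\label{gauss}
\sigma\circ Y\le\sigma e^{-k},\qquad k=\frac{|\xi|^2}{2\ell^2}.
\end{equation}

\subsection{Derivation of the estimate at the Debye scale}
For $y\in\R^d$ set
\[
\mathcal D_y=\Big(1+\frac{|y|^2}{\ell^2}\Big)^{-1}\sum_i\int\dd_i\big(\rho_i(x+y),\rho_i(x)\big)\,dx+\kappa^2\int q^2 .
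\]

\begin{lemma}\label{static}
Let $\rho_1,\rho_2$ be smooth and positive, with associated fields $\xi_1,\xi_2$. Let $E$ be smooth and curl-free, with $\lambda^2\dv E=q$. If $\kappa_0$ is small enough, depending only on $d$ and the $p_i$, then for all $y$
\[
\sum_i\int\big(p_i(\rho_i)\dv\xi_i+z_i\rho_iE\cdot\xi_i\big)\le-c\,\mathcal D_y+C\ep-\ell^2\int\nabla D\cdot E .
\]
\end{lemma}

\begin{proof}
We first consider one species. Write $\sigma_Y=\sigma\circ Y$, $m=\max\{\rho,\sigma\}$ and $\Gamma=\int\big(h(\rho)-h(\sigma)\big)$.

\emph{The pressure term.} By \eqref{xi}, $\dv\xi=d-\tr\nabla Y\le-\log(\rho/\sigma_Y)$. Since $p(r)/r$ is nondecreasing and $(h(r)/r)'=p(r)/r^2$,
\[
p(\rho)\log\frac\rho{\sigma_Y}\ge h(\rho)-\rho\,\frac{h(\sigma_Y)}{\sigma_Y}.
\]
As $Y$ transports $\rho$ to $\sigma$, integration gives
\begin{equation}\label{press}
\int p(\rho)\dv\xi\le-\Gamma .
\end{equation}

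\emph{Lower bounds for $\Gamma$.} We have
\[
\Gamma=\int h(\rho|\sigma)+\int\rho\,\big(h'(\sigma)-h'(\sigma_Y)\big).
\]
The last bracket equals $\int_{\sigma_Y}^\sigma p'(r)\,dr/r$. By \eqref{gauss}, it is at least $c\,p'(\sigma)\min\{k,1\}$, and also at least $k\,p'(\sigma_Y)$. A change of variables gives $\int\rho\,k\,p'(\sigma_Y)=\frac{\ell^2}2\int|\nabla\theta(\sigma)|^2$. Hence
\begin{equation}\label{Gamma}
\Gamma\gtrsim\int\Big(\dd(\rho,\sigma)+\rho\,p'(\sigma)\min\{k,1\}+\ell^2|\nabla\theta(\sigma)|^2\Big).
\end{equation}
By \eqref{dequiv} and the triangle inequality for $\theta(\rho)$ in $L^2$,
\begin{equation}\label{shift}
\int\dd\big(\rho(x+y),\rho(x)\big)\,dx\lesssim\Big(1+\frac{|y|^2}{\ell^2}\Big)\Gamma .
\end{equation}

Next put
\[
g=(\rho-\sigma)^2+\rho\sigma\min\{k,1\}\le2m^2,\qquad G=\int g .
\]
The integrand in \eqref{Gamma} is at least $c\min\{m,1\}^\beta g$. For $\sigma\ge\rho/2$ this follows from \eqref{P}, and for $\sigma<\rho/2$ it follows from $g\lesssim(\rho-\sigma)^2$. So \eqref{young} yields
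\begin{equation}\label{G}
\kappa^2G\le C\kappa_0^2(\Gamma+\ep).
\end{equation}

\emph{The electric term.} Since $\sigma\nabla f=\ell^2\nabla\sigma$,
\[
\int\rho E\cdot\xi=\ell^2\int\nabla\sigma\cdot E+\mathcal N=-\kappa^2\int\sigma q+\mathcal N,\qquad\mathcal N=\int\rho\,(E-E\circ Y)\cdot\xi .
\]
For $0\le s\le1$, the map $Y_s(x)=x-s\xi(x)$ is a diffeomorphism of $\T$. Also, $\|\nabla E\|_{L^2}=\lambda^{-2}\|q\|_{L^2}$. The Cauchy-Schwarz inequality with weight $\det\nabla Y_s$ gives
\[
|\mathcal N|\le\int_0^1\!\!\int\rho|\xi|^2|\nabla E\circ Y_s|\,dx\,ds\le\frac{\|q\|_{L^2}}{\lambda^2}\Big(\int_0^1\!\!\int\frac{\rho^2|\xi|^4}{\det\nabla Y_s}\,dx\,ds\Big)^{1/2}.
\]
Now use the concavity of $\det^{1/d}$, together with $\rho\le m$ and $\sigma_Y\le me^{-k}$:
\[
\frac\rho{\det\nabla Y_s}\le\big((1-s)\rho^{-1/d}+s\,\sigma_Y^{-1/d}\big)^{-d}\le\frac m{1-s+se^{k/d}} .
\]
The integral in $s$ of the right side is $m(k/d)/(e^{k/d}-1)$. Since $|\xi|^4=4\ell^4k^2$ and $k^3/(e^{k/d}-1)\lesssim\min\{k,1\}$, the double integral is at most
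\[
C\ell^4\int\rho m\min\{k,1\}\lesssim\ell^4G .
\]
In the last step we used $\rho m\le(\rho-\sigma)^2+2\rho\sigma$. Therefore $|\mathcal N|\lesssim\kappa^2\|q\|_{L^2}G^{1/2}$.

\emph{Conclusion.} We have $\sigma_1-\sigma_2=q-D+(\sigma_1-\rho_1)-(\sigma_2-\rho_2)$ and $\|\sigma_i-\rho_i\|_{L^2}^2\le G_i$. Hence
\[
\sum_iz_i\int\rho_iE\cdot\xi_i\le-\frac{\kappa^2}2\int q^2+\kappa^2\int Dq+C\kappa^2(G_1+G_2).
\]
Here $\kappa^2\int Dq=-\ell^2\int\nabla D\cdot E$. Add \eqref{press} for both species, absorb the last term by \eqref{G} with $\kappa_0$ small, and apply \eqref{shift}.
\end{proof}

\begin{proposition}\label{debye}
Every dissipative weak solution satisfies $\int_0^T\mathcal D_y\,dt\lesssim\delta$, uniformly in $y\in\R^d$.
\end{proposition}

\begin{proof}
Convolve \eqref{EP} with an approximate identity, indexed by $\nu$, that is smooth, compactly supported in time and strictly positive in space. For $\nu<t<T-\nu$ we obtain smooth functions $\rho_i^\nu>0$, $j_i^\nu$ and $E^\nu$. They satisfy the continuity equations, the Poisson equation with $D^\nu$, and
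\[
\ep\partial_tj^\nu+\ep\dv\Big(\frac{j^\nu\otimes j^\nu}{\rho^\nu}+\mathsf R\Big)+\nabla\big(p(\rho^\nu)+\pi\big)+j^\nu=z\rho^\nu E^\nu+F .
\]
By Jensen's inequality,
\[
\mathsf R=(\rho u\otimes u)^\nu-\frac{j^\nu\otimes j^\nu}{\rho^\nu}\ge0,\qquad\pi=p(\rho)^\nu-p(\rho^\nu)\ge0 .
\]
For fixed $\ep$ and $\lambda$, both $\pi$ and $F=z\big((\rho E)^\nu-\rho^\nu E^\nu\big)$ tend to zero in $L^1_{\rm loc}(Q_T)$ as $\nu\to0$.

Fix $t$, and let $\sigma$, $Y$, $\xi$ be associated with $\rho^\nu(t)$. Let $X_s$ be the flow of $j^\nu/\rho^\nu$ from time $t$ to time $t+s$. Then
\[
\mathcal G(\rho^\nu(t+s))\le\Theta(s):=\frac12\int|X_s(x)-Y(x)|^2\rho^\nu(t,x)\,dx+\ell^2\int\sigma\log\sigma,
\]
with equality at $s=0$. Furthermore,
\[
\Theta'(0)=\int j^\nu\cdot\xi,\qquad\Theta''(0)=\int\frac{|j^\nu|^2}{\rho^\nu}+\int\xi\cdot\Big(\partial_tj^\nu+\dv\frac{j^\nu\otimes j^\nu}{\rho^\nu}\Big).
\]
Insert the momentum equation and use \eqref{xi} with the signs of $\mathsf R$ and $\pi$. This gives
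\[
\ep\Theta''(0)+\Theta'(0)\le\ep\int(\rho|u|^2)^\nu+C\int(\pi+|F|)+\int\big(p(\rho^\nu)\dv\xi+z\rho^\nu E^\nu\cdot\xi\big).
\]

The functions $\Theta''$ are bounded locally uniformly in $t$. Therefore $\mathsf g(t)=\sum_i\mathcal G(\rho_i^\nu(t))$ is locally semiconcave. The singular part of $\mathsf g''$ is nonpositive, and at almost every $t$ one has $\mathsf g'=\sum_i\Theta_i'(0)$ and $\mathsf g''\le\sum_i\Theta_i''(0)$. By Lemma \ref{static}, in the sense of distributions,
\begin{equation}\label{ode}
\ep\mathsf g''+\mathsf g'+c\,\mathcal D_y^\nu\le C\ep+\sum_i\int\Big(\ep(\rho_i|u_i|^2)^\nu+C\pi_i+C|F_i|\Big)-\ell^2\int\nabla D^\nu\cdot E^\nu .
\end{equation}
Moreover $|\mathsf g|\lesssim\ell^2$. For the upper bound take $\sigma=\rho_i^\nu$ and use \eqref{apriori}; the lower bound follows from $\sigma\log\sigma\ge-1$.

We may suppose that $2\ep<T$, since $\mathcal D_y\lesssim1$ by \eqref{apriori}. Take $\vartheta\in C_c^\infty(]0,T[;[0,1])$ equal to $1$ on $[\ep,T-\ep]$, with $\|\vartheta'\|_{L^1}+\ep\|\vartheta''\|_{L^1}\lesssim1$. Test \eqref{ode} with $\vartheta$ and let $\nu\to0$. Fatou's lemma gives
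\[
\int_0^T\vartheta\,\mathcal D_y\,dt\lesssim\ep+\ell^2+\ell^2\Big|\int_{Q_T}\vartheta\,\nabla D\cdot E\Big| .
\]
The last integral vanishes if $D\equiv0$. Otherwise it is $O(1)$, as one sees by testing \eqref{sum} with $\vartheta\nabla D/D$ and using \eqref{apriori}. The two remaining time intervals contribute $O(\ep)$, because $\mathcal D_y\lesssim1$.
\end{proof}

\subsection{The averaged momentum equations}
Let $\av\cdot$ denote convolution in $x$ with the probability density
\[
K(y)=c_d\,\ell^{-d}\exp\big(-(1+|y|^2/\ell^2)^{1/2}\big),\qquad y\in\R^d .
\]
This kernel satisfies $|\nabla K|\le K/\ell$. Put $\varrho_i=\av{\rho_i}>0$ and $\tilde u_i=\av{j_i}/\varrho_i$.

\begin{lemma}\label{avg}
One has
\begin{equation}\label{avgeq}
\ep\partial_t\av{j_i}+\av{j_i}+\nabla p_i(\varrho_i)-z_i\varrho_i\av E=f_i,\qquad\|f_i\|_{L^1(Q_T)}\lesssim\delta/\ell .
\end{equation}
Moreover,
\begin{equation}\label{l2}
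\int_{Q_T}\big(q^2+|\rho_i-\varrho_i|^2\big)\lesssim\frac\delta{\kappa^2},\qquad\int_{\{\varrho_i\ge\eta\}}|\nabla\varrho_i|^2\le C_\eta\frac\delta{\ell^2}\quad\text{for every }\eta>0 .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
V(x)=\iint K(y)K(y')\,\dd\big(\rho(x-y),\rho(x-y')\big)\,dy\,dy' .
\]
Proposition \ref{debye} gives $\int_{Q_T}V\lesssim\delta$, and with \eqref{young} it gives the first bound in \eqref{l2}. The local variance
\[
\Var\rho=\av{\rho^2}-\varrho^2=\frac12\iint K(y)K(y')\big(\rho(x-y)-\rho(x-y')\big)^2\,dy\,dy'
\]
satisfies $\kappa^2\Var\rho\lesssim V+\ep$, again by \eqref{young}.

We claim that $\Var\rho\le C_\eta V$ wherever $\varrho\ge\eta$. Let $A=\{y:\rho(x-y)<\eta/2\}$. The pairs $(y,y')\notin A\times A$ contribute at most $C_\eta V$ to the variance. The pairs in $A\times A$ contribute at most $\eta^2\int_AK$. Since $\av{(\rho-\eta/2)_+^2}\ge\eta^2/4$, the pairs in $A\times A^c$ show that $V\ge c_\eta\int_AK$. This proves the claim. The second bound in \eqref{l2} now follows from $\ell^2|\nabla\varrho|^2\le\Var\rho$.

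Averaging the momentum equation gives \eqref{avgeq} with
\[
f=-\ep\dv\av{\rho u\otimes u}-\nabla\Pi+z\big(\av{\rho E}-\varrho\av E\big),\qquad\Pi=\av{p(\rho)}-p(\varrho).
\]
The first term is $O(\ep/\ell)$ in $L^1(Q_T)$. For the second, observe that
\[
\Pi(x)=\int K(y)\,p\big(\rho(x-y)|\varrho(x)\big)dy,\qquad\nabla\Pi(x)=\int\nabla K(y)\,p\big(\rho(x-y)|\varrho(x)\big)dy .
\]
Hence $|\nabla\Pi|\le\Pi/\ell$. For every $s$ one has $\av{p(\rho|s)}=\Pi+p(\varrho|s)\ge\Pi$. Taking $s=\rho(x-y')$ and averaging in $y'$ gives $\Pi\lesssim V$.

The third term is bounded by $(\Var\rho)^{1/2}(\Var E)^{1/2}$. Here
\[
\int_{Q_T}\Var\rho\lesssim\frac\delta{\kappa^2},\qquad\int_{Q_T}\Var E\lesssim\ell^2\int_{Q_T}|\nabla E|^2=\frac{\kappa^2}{\lambda^2}\int_{Q_T}q^2\lesssim\frac\delta{\lambda^2}.
\]
So this term is also $O(\delta/\ell)$ in $L^1(Q_T)$.
\end{proof}

We next derive a renormalized form of the ambipolar relation. Let $\mu(r_1,r_2)=h_1'(r_1)+h_2'(r_2)$. Fix a smooth function $\bar\mu(t,x)$, and functions $\mathsf B,\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$. We call this choice \emph{admissible} if the two conditions
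\[
\mu(r_1,r_2)-\bar\mu(t,x)\in\operatorname{supp}\mathsf B,\qquad r_1-r_2+D(x)\in\operatorname{supp}\chi
\]
confine $(r_1,r_2)$ to a compact subset of $]0,\infty[^2$ that is independent of $(t,x)$. With $\mu=\mu(\varrho_1,\varrho_2)$, set
\[
B=\mathsf B(\mu-\bar\mu)\,\chi(\varrho_1-\varrho_2+D),\qquad b=\mathsf B'(\mu-\bar\mu)\,\chi(\varrho_1-\varrho_2+D).
\]

\begin{lemma}\label{chain}
For an admissible choice and for $\ee$ small enough,
\begin{equation}\label{chaineq}
\nabla B+b\,(\tilde u_1+\tilde u_2+\nabla\bar\mu)+\ep\partial_t\big(b\,(\tilde u_1+\tilde u_2)\big)=R,\qquad\|R\|_{L^1(Q_T)}\le C\ee .
\end{equation}
The constant $C$ may also depend on $\mathsf B$, $\chi$ and $\bar\mu$.
\end{lemma}

\begin{proof}
Multiply \eqref{avgeq} by the bounded function $b/\varrho_i$ and sum over $i$. The electric field cancels, leaving
\[
b\nabla\mu+b\,(\tilde u_1+\tilde u_2)+\ep\partial_t\big(b\,(\tilde u_1+\tilde u_2)\big)=\sum_i\Big(\frac b{\varrho_i}f_i+\ep\av{j_i}\,\partial_t\frac b{\varrho_i}\Big).
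\]
On the support of $b$ both densities are bounded, and there
\[
|\av{j_i}|+\ell|\partial_t\varrho_i|\lesssim\av{|j_i|}\lesssim\av{\rho_i|u_i|^2}^{1/2}.
\]
Hence the right side is $O(\delta/\ell)$ in $L^1(Q_T)$.

It remains to estimate
\[
\nabla B-b\nabla(\mu-\bar\mu)=\mathsf B\chi'\,\nabla(\varrho_1-\varrho_2+D).
\]
On the support of this term the $\varrho_i$ are bounded below. There we also have $|\av q|\ge c$, because $|D-\av D|\lesssim\ell$. So the support has measure $O(\delta/\kappa^2)$. By \eqref{l2} and the Cauchy-Schwarz inequality, the term is $O(\delta/(\kappa\ell))=O(\ee)$ in $L^1(Q_T)$.
\end{proof}

\subsection{Passage to the limit without doping}

\begin{proof}[Proof of Theorem \ref{thmA}]
We omit the index $n$. Since $\ee\to0$, \eqref{l2} shows that $\rho_1-\rho_2$ and $\rho_i-\varrho_i$ tend to zero in $L^2(Q_T)$.

The function $\mu_0(r)=\mu(r,r)$ is increasing, with $r\mu_0'=P'$. Given $\zeta\in C_c^\infty(]0,\infty[)$, write $\zeta=\mathsf B\circ\mu_0$ and take $\bar\mu=0$. The value $\mu(r_1,r_2)$ lies between $\mu_0(\min r_i)$ and $\mu_0(\max r_i)$. Hence the choice is admissible when $\chi$ has small support. Since $B$ and $b/\varrho_i$ are Lipschitz functions of $(\varrho_1,\varrho_2)$,
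\begin{equation}\label{Bz}
B-\zeta(\rho_1)\to0,\qquad\frac b{\varrho_i}-\frac{\zeta'(\rho_1)}{P'(\rho_1)}\to0\qquad\text{in }L^1(Q_T).
\end{equation}

\emph{Compactness.} Let $\tau=\sqrt{\ep\ell}$, so that $\ep/\tau=\tau/\ell\to0$. Let $B^\tau$ be the average of $B$ over $[t,t+\tau]$. Since $\|\partial_t\varrho_i\|_{L^1(Q_T)}\lesssim1/\ell$, we have $\|B^\tau-B\|_{L^1(Q_{T-\tau})}\lesssim\tau/\ell$. Averaging \eqref{chaineq} in time gives
\[
\|\nabla B^\tau\|_{L^1(Q_{T-\tau})}\lesssim1+\ep/\tau+\ee .
\]
Together with \eqref{Bz}, this yields
\[
\limsup_{n\to\infty}\|\zeta(\rho_1)(\cdot,\cdot+y)-\zeta(\rho_1)\|_{L^1(Q_T)}\le C_\zeta|y| .
\]
Because $\rho_1$ is bounded in $L^2$, one can choose $\zeta$ so that $\|\rho_1-\zeta(\rho_1)\|_{L^1(Q_T)}$ is as small as desired, uniformly in $n$. Thus the spatial translates of $\rho_1$ are asymptotically equicontinuous in $L^1(Q_T)$.

By \eqref{apriori}, $j_i$ is bounded in $L^2(0,T;L^{4/3})$. The continuity equation and the Arzel\`a-Ascoli theorem then make every fixed spatial mollification of $\rho_1$ precompact in $C([0,T]\times\T)$. Consequently, along a subsequence,
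\[
\rho_i\to\rho\ \text{ in }L^1(Q_T),\qquad j_i\rightharpoonup j_i^*\ \text{ in }L^{4/3}(Q_T).
\]
The limit is weakly continuous in time, and it satisfies $\rho(0)=\rho_0$ and $\partial_t\rho+\dv j_i^*=0$. By lower semicontinuity, $P(\rho)$ and $|j_i^*|^2/\rho$ are integrable. In particular $j_i^*=0$ a.e.\ on $\{\rho=0\}$.

\emph{Identification.} The averages $\av{j_i}$ also converge weakly to $j_i^*$. Passing to the limit in \eqref{chaineq} with the help of \eqref{Bz}, we obtain
\[
\nabla\zeta(\rho)=-\frac{\zeta'(\rho)}{P'(\rho)}\,(j_1^*+j_2^*).
\]
Take $\zeta=\omega_k\circ P$, where $\omega_k\in C_c^\infty(]0,\infty[)$ satisfies $0\le\omega_k(s)\le s$, $|\omega_k'|\le C$, and $\omega_k(s)=s$ on $[2/k,k]$. Dominated convergence as $k\to\infty$ gives $\nabla P(\rho)=-(j_1^*+j_2^*)$. Hence $\rho$ solves \eqref{PME}. By uniqueness, the whole sequence converges.
\end{proof}

\subsection{Bounds in terms of the relative energy}

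\begin{proof}[Proof of Theorem \ref{thmB}]
Constants may now depend on the solution of \eqref{DD}. By \eqref{apriori}, we may assume that $\ee$ is small. We write $\iint$ for the integral over $]0,t[\times\T$, and set
\[
r_i=\rho_i-\bar\rho_i,\qquad v_i=\rho_i(u_i-\bar u_i),\qquad\bar j_i=\bar\rho_i\bar u_i,
\]
\[
\mathcal I=\iint\sum_i\rho_i|u_i-\bar u_i|^2,\qquad\mathcal R=\ee+\int_0^t\Psi .
\]
Note that $r_1-r_2=q$. Note also that $\int\psi q=\lambda^2\int\nabla\psi\cdot\nabla\phi=O(\lambda)$ for smooth $\psi$.

\emph{The energy inequality.} We have $\Psi=\mathcal E-\sum_i\int\big(h_i'(\bar\rho_i)\rho_i-p_i(\bar\rho_i)\big)$. Test the continuity equations with $h_i'(\bar\rho_i)$, whose gradient is $z_i\bar E-\bar u_i$, and subtract the result from \eqref{EI}. Since $\iint\nabla\bar\phi\cdot(j_1-j_2)=\iint\bar\phi\,\partial_tq=O(\lambda)$, this gives
\begin{equation}\label{RE}
\Psi(t)-\Psi(0)+\mathcal I\le-\iint\sum_i\big(\bar u_i\cdot v_i+r_i\,\partial_th_i'(\bar\rho_i)\big)+C\lambda .
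\end{equation}

We split the limit velocities into a common velocity and a common flux. Define
\[
U=-\frac{\bar j_1-\bar j_2}D,\qquad w=\bar j_1-\bar\rho_1U=\bar j_2-\bar\rho_2U,\qquad\text{so that}\qquad\bar u_i=U+\frac w{\bar\rho_i}.
\]

\emph{The common velocity.} Test \eqref{sum} with $U$, and subtract the identity $\sum_i(\nabla p_i(\bar\rho_i)+\bar j_i)=-D\bar E$ tested with $U$. The field $DU$ is divergence-free, so $\int DU\cdot(E-\bar E)=0$. The inertial terms are $O(\sqrt\ep)$, and the electric stress contributes $O(\mathcal R)$. Since $p_i(\rho_i|\bar\rho_i)\lesssim h_i(\rho_i|\bar\rho_i)$ and $v_i=j_i-\bar j_i-r_i\bar u_i$, we get
\begin{equation}\label{Upart}
\iint\sum_iU\cdot v_i=\iint\sum_ir_i\big(p_i'(\bar\rho_i)\dv U-U\cdot\bar u_i\big)+O(\mathcal R).
\end{equation}

\emph{The common flux.} Take $\bar\mu=\mu(\bar\rho_1,\bar\rho_2)$ and $\mathsf B(s)=s$ near $0$, with $\mathsf B$ and $\chi$ of small support. The function $\mu$ is strictly increasing in each variable. So the two support conditions confine $(\varrho_1,\varrho_2)$ to a small neighbourhood of $(\bar\rho_1,\bar\rho_2)$, and the choice is admissible.

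Put $H=\sum_ih_i(\varrho_i|\bar\rho_i)$. Jensen's inequality gives $\int H\le\Psi+C\ell$. We also have
\begin{equation}\label{taylor}
\varrho_i\Big|\frac1{\bar\rho_i}-\frac b{\varrho_i}\Big|^2+\Big|B-\sum_kh_k''(\bar\rho_k)(\varrho_k-\bar\rho_k)\Big|\lesssim H .
\end{equation}
Near $(\bar\rho_1,\bar\rho_2)$ this is Taylor's formula, because there $b=1$ and $B=\mu-\bar\mu$. Elsewhere the left side is $O(1+\varrho_1+\varrho_2)$, which is $O(H)$.

Moving the mollifier onto a smooth function costs $O(\ell)$, and $\av{v_i}=\varrho_i(\tilde u_i-\bar u_i)+O(\ell)$ in $L^1$. Therefore
\[
\iint\frac{w\cdot v_i}{\bar\rho_i}=\iint w\cdot\av{v_i}\Big(\frac1{\bar\rho_i}-\frac b{\varrho_i}\Big)+\iint b\,w\cdot(\tilde u_i-\bar u_i)+O(\ell).
\]
Since $|\av{v_i}|^2\le\varrho_i\av{\rho_i|u_i-\bar u_i|^2}$, the first integral on the right is $O(\sqrt{\mathcal R\mathcal I})$ by \eqref{taylor}. By \eqref{amb}, $\nabla\bar\mu=-\bar u_1-\bar u_2$. Testing \eqref{chaineq} with $w$ thus gives
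\[
\iint b\,w\cdot\sum_i(\tilde u_i-\bar u_i)=\iint B\dv w+O(\ee).
\]
Using \eqref{taylor} once more, we arrive at
\begin{equation}\label{wpart}
\iint\sum_i\frac{w\cdot v_i}{\bar\rho_i}=\iint\sum_ir_i\,h_i''(\bar\rho_i)\dv w+O\big(\mathcal R+\sqrt{\mathcal R\mathcal I}\big).
\end{equation}

\emph{Conclusion.} The continuity equations in \eqref{DD} give
\[
-\partial_th_i'(\bar\rho_i)=p_i'(\bar\rho_i)\dv U+U\cdot(z_i\bar E-\bar u_i)+h_i''(\bar\rho_i)\dv w .
\]
Insert this identity, \eqref{Upart} and \eqref{wpart} into \eqref{RE}. All the terms that are linear in $r_i$ cancel, except $\iint q\,U\cdot\bar E=O(\lambda)$. Hence, for a.e.\ $t$,
\[
\Psi(t)+\tfrac12\mathcal I\le\Psi(0)+C\ee+C\int_0^t\Psi .
\]
Gronwall's inequality gives \eqref{rate}.
\end{proof}

\section{Failure of convergence below the threshold}\label{sec:fail}

We use the following consequence of convex integration. It is \cite[Theorem 2.1]{Feireisl}, applied with the energy $e=\frac12\tr\mathbb A$, the traceless tensor $\mathbb H=\frac1d(\tr\mathbb A)I-\mathbb A$ and the zero subsolution.

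\begin{proposition}\label{ci}
Let $d\in\{2,3\}$. Let $r>0$, $\mathbf h$ and $\mathbb A=\mathbb A^\top$ be smooth on $[0,T]\times\T$, with $\mathbb A-\mathbf h\otimes\mathbf h/r$ positive definite. Then there is a bounded field $\mathbf v$, weakly continuous in time with values in $L^2$, such that $\mathbf v(0)=0$ and
\[
\dv\mathbf v=0,\qquad\partial_t\mathbf v+\dv\Big(\frac{(\mathbf v+\mathbf h)\otimes(\mathbf v+\mathbf h)}r-\mathbb A\Big)=0,\qquad\frac{|\mathbf v+\mathbf h|^2}r=\tr\mathbb A\ \text{ a.e.}
\]
\end{proposition}

Put $a=De_0$, $p_1^\ep=p_1$ and $p_2^\ep(r)=p_2(r)+\ep a^2/r$. For small $\ep$, these functions are increasing on the range of densities that occurs below. We first build a stationary planar flow with fluxes $0$ and $-a$ and with additional pressures $\varpi_i>0$.

\begin{lemma}\label{sub}
Let $N$ be a sufficiently large integer, let $\ep$ be small, and let $\lambda<1/(2N)$. There are smooth $1$-periodic functions $\rho_i$, $\varpi_i>0$ and $E$ of one variable such that
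\begin{equation}\label{subeq}
\begin{gathered}
\big(p_1^\ep(\rho_1)+\varpi_1\big)'=\rho_1E,\qquad\big(p_2^\ep(\rho_2)+\varpi_2\big)'=a-\rho_2E,\\
\lambda^2E'=\rho_1-\rho_2+D,\qquad\int_0^1E=e_0 .
\end{gathered}
\end{equation}
The densities are bounded above and away from zero. Moreover,
\[
\int_0^1\big(\varpi_1+\varpi_2+\lambda^2E^2\big)\lesssim N\lambda,\qquad\int_0^1\big(|\rho_1-\rho_0|^2+|\rho_2-\rho_0-D|^2\big)\lesssim N^{-2}+N\lambda .
\]
All constants are independent of $N$, $\ep$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $x_k=k/N$. Near $[x_k,x_{k+1}]$, let $R_k$ solve
\[
\Big(h_1''(R_k)+\frac{(p_2^\ep)'(R_k+D)}{R_k+D}\Big)R_k'=\frac a{R_k+D},\qquad R_k(x_k)=\rho_0(x_k).
\]
Then $R_k=\rho_0+O(1/N)$, with bounded derivatives. The functions $\rho_1=R_k$, $\rho_2=R_k+D$ and $E=(h_1'(R_k))'$ solve the first line of \eqref{subeq} with $\varpi_i=0$.

\emph{The profiles.} On $[x_k,x_{k+1}-\lambda]$ define $\rho_1=R_k$ and $E=(h_1'(R_k))'$. Divide the layer $[x_{k+1}-\lambda,x_{k+1}]$ into five equal intervals $I_1,\dots,I_5$. Let $a_1=\frac12\min\rho_0$ and $a_2=\frac13\min\rho_0$. Using fixed smooth cutoffs rescaled by $\lambda$, define $\rho_1$ and $E$ in the layer as follows.
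\begin{itemize}
\item On $I_1$, $\rho_1$ passes from $R_k$ to $a_1$ by convex combination, and $E$ is cut off to zero.
\item On $I_2$, $\rho_1=a_1$, and $E$ is a bump with integral $\delta_{k,1}$.
\item On $I_3$, $\rho_1$ passes from $a_1$ to $a_2$, and $E=0$.
\item On $I_4$, $\rho_1=a_2$, and $E$ is a bump with integral $\delta_{k,2}$.
\item On $I_5$, $\rho_1$ passes from $a_2$ to $R_{k+1}$, and $E$ passes from zero to $(h_1'(R_{k+1}))'$.
\end{itemize}
Write $[F]_k=F(x_{k+1})-F(x_k)$. Choose $\delta_{k,1}$ and $\delta_{k,2}$ so that
\begin{equation}\label{cell}
\int_{x_k}^{x_{k+1}}\rho_1E=[p_1(\rho_0)]_k,\qquad D\int_{x_k}^{x_{k+1}}E=\frac aN-[p_1(\rho_0)+p_2^\ep(\rho_0+D)]_k .
\end{equation}
These conditions prescribe $a_1\delta_{k,1}+a_2\delta_{k,2}$ and $\delta_{k,1}+\delta_{k,2}$. Since $a_1\ne a_2$, they have a unique solution, and it is $O(1/N)$. Summing the second condition over $k$ gives $\int_0^1E=e_0$.

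Now set $\rho_2=\rho_1+D-\lambda^2E'$. On $I_2\cup I_4$, both $\lambda E$ and $\lambda^2E'$ are $O(1/N)$. Elsewhere $E=O(1)$ and $\lambda^2E'=O(\lambda)$.

\emph{The stresses.} Define
\begin{align*}
S_1(x)&=p_1(\rho_0(0))+\int_0^x\rho_1E,\\
S_2(x)&=p_2^\ep(\rho_0(0)+D)+\int_0^x\big(a-(\rho_1+D)E\big)+\frac{\lambda^2}2E(x)^2 .
\end{align*}
Then $S_1'=\rho_1E$ and $S_2'=a-\rho_2E$. By \eqref{cell}, both functions are periodic, and $S_i=p_i^\ep(\rho_i)+O(\lambda)$ at every $x_k$. By the equation for $R_k$, the same relation holds on $[x_k,x_{k+1}-\lambda]$.

On $I_1$ and on $I_5$, the stress $S_i$ varies by $O(\lambda)$. There $\rho_i$ exceeds its value at the adjacent end of the layer by at most $O(\lambda)$. Hence $S_i-p_i^\ep(\rho_i)\ge-C\lambda$ on these intervals.

On $I_2\cup I_3\cup I_4$ we have $S_i=p_i^\ep(\rho_i(x_k))+O(1/N)$, while $\rho_i\le\rho_i(x_k)-a_1+O(1/N)$. Hence $S_i>p_i^\ep(\rho_i)$ there when $N$ is large.

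Consequently $\varpi_i=S_i-p_i^\ep(\rho_i)+C_0\lambda$ is positive for a fixed large $C_0$. It is bounded in the layers, whose total length is $N\lambda$, and it is $O(\lambda)$ outside them. The stated estimates follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We omit the index $n$. Apply Lemma \ref{sub} with $N=\lfloor(\ep/\lambda)^{1/2}\rfloor$, so that $N\to\infty$ and $N\lambda/\ep\to0$. Regard the profiles as functions of $x_1$, with the electric field directed along the first axis. Set $\mathbf j_1=0$ and $\mathbf j_2=-DE_0$.

For each species, apply Proposition \ref{ci} on $[0,T+1]$ with
\[
r=e^{t/\ep}\rho_i,\qquad\mathbf h=e^{t/\ep}\mathbf j_i,\qquad\mathbb A=e^{t/\ep}\Big(\frac{\mathbf j_i\otimes\mathbf j_i}{\rho_i}+\frac{\varpi_i}\ep I\Big).
\]
Define $j_i=\mathbf j_i+e^{-t/\ep}\mathbf v_i$. Then $\dv j_i=0$ and $\int j_i=\mathbf j_i$. Moreover,
\begin{equation}\label{wild}
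\ep\partial_tj_i+j_i+\ep\dv\frac{j_i\otimes j_i}{\rho_i}=\mathbf j_i+\dv\Big(\ep\frac{\mathbf j_i\otimes\mathbf j_i}{\rho_i}+\varpi_iI\Big),\qquad\frac{|j_i|^2}{\rho_i}=\frac{|\mathbf j_i|^2}{\rho_i}+\frac{d\,\varpi_i}\ep .
\end{equation}
By \eqref{subeq}, the right side of the first equation equals $z_i\rho_iE-\nabla p_i(\rho_i)$. So $(\rho_i,j_i,E)$ solves \eqref{EP}.

Move the origin of time to a point of $]0,1[$ at which the second identity in \eqref{wild} holds a.e.\ in $x$ for both species. Then $\mathcal E(t)=\mathcal E(0)$ for a.e.\ $t$. The applied field supplies the power $\int(j_1-j_2)\cdot E_0=De_0^2$. The dissipation rate is
\[
\int\frac{D^2e_0^2}{\rho_2}+\frac d\ep\int(\varpi_1+\varpi_2)\ \longrightarrow\ De_0^2\int\frac D{\rho_0+D}<De_0^2 .
\]
Therefore \eqref{EI} holds for large $n$. In fact it holds between almost every pair of times.

Statements (i) and (ii) follow from Lemma \ref{sub} and \eqref{wild}. The fluxes $j_i$ are bounded in $L^2(Q_T)$ and $\varpi_i\to0$ in $L^1$. The first equation in \eqref{wild} then gives $j_i-\mathbf j_i\to0$ in $\mathcal D'(Q_T)$, which is (iii).
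\end{proof}

\section*{Appendix}

For completeness we prove uniqueness for \eqref{PME}, by the classical $H^{-1}$ argument. Let $\rho$ be a solution, and set
\[
\Lambda(r)=\int_0^rP'(s)s^{-1/2}ds\ge\frac{P(r)}{\sqrt r}.
\]
The chain rule, applied to truncations, gives $\nabla\Lambda(\rho)\in L^2(Q_T)$. At each time, $\rho$ is at most twice its mean on half of the torus. Poincar\'e's inequality therefore gives $\Lambda(\rho)\in L^2(Q_T)$. Since $P(r)\gtrsim r^2$ for $r\ge1$, it follows that $\rho P(\rho)\in L^1(Q_T)$.

Let $\tilde\rho$ be a second solution with the same initial value, and let the superscript $\nu$ denote mollification in space. Then
\[
\big\|(\rho-\tilde\rho)^\nu(t)\big\|_{\dot H^{-1}}^2=-\int_0^t\!\!\int\big(P(\rho)-P(\tilde\rho)\big)^\nu(\rho-\tilde\rho)^\nu .
\]
Because $P(r)s\le rP(r)+sP(s)$, the integrand is dominated by a multiple of $\big(\rho P(\rho)+\tilde\rho P(\tilde\rho)\big)^\nu$, which converges in $L^1$. We may therefore let $\nu\to0$. The limit of the right side is nonpositive, and so $\rho=\tilde\rho$.

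\begin{thebibliography}{99}

\bibitem{AT} N. J. Alves and A. E. Tzavaras, \emph{The relaxation limit of bipolar fluid models}, Discrete Contin. Dyn. Syst. 42 (2022), 211--237.

\bibitem{AT2} N. J. Alves and A. E. Tzavaras, \emph{Zero-electron-mass and quasi-neutral limits for bipolar Euler-Poisson systems}, Z. Angew. Math. Phys. 75 (2024); arXiv:2305.00340.

\bibitem{CCT} J. A. Carrillo, Y.-P. Choi and O. Tse, \emph{Convergence to equilibrium in Wasserstein distance for damped Euler equations with interaction forces}, Comm. Math. Phys. 365 (2019), 329--361.

\bibitem{Cordero} D. Cordero-Erausquin, \emph{Sur le transport de mesures p\'eriodiques}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999), 199--202.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem{Feireisl} E. Feireisl, \emph{Weak solutions to problems involving inviscid fluids}, in Mathematical Fluid Dynamics, Present and Future, Springer Proc. Math. Stat. 183, 2016, 377--399.

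\bibitem{GLMS} I. Gasser, C. D. Levermore, P. A. Markowich and C. Schmeiser, \emph{The initial time layer problem and the quasineutral limit in the semiconductor drift-diffusion model}, European J. Appl. Math. 12 (2001), 497--512.

\bibitem{GM} I. Gasser and P. Marcati, \emph{A quasi-neutral limit in a hydrodynamic model for charged fluids}, Monatsh. Math. 138 (2003), 189--208.

\bibitem{JKO} R. Jordan, D. Kinderlehrer and F. Otto, \emph{The variational formulation of the Fokker-Planck equation}, SIAM J. Math. Anal. 29 (1998), 1--17.

\bibitem{JLLJ} Q. Ju, H. Li, Y. Li and S. Jiang, \emph{Quasi-neutral limit of the two-fluid Euler-Poisson system}, Commun. Pure Appl. Anal. 9 (2010), 1577--1590.

\bibitem{JP} A. J\"ungel and Y.-J. Peng, \emph{A hierarchy of hydrodynamic models for plasmas. Quasi-neutral limits in the drift-diffusion equations}, Asymptot. Anal. 28 (2001), 49--73.

\bibitem{Lattanzio} C. Lattanzio, \emph{On the 3-D bipolar isentropic Euler-Poisson model for semiconductors and the drift-diffusion limit}, Math. Models Methods Appl. Sci. 10 (2000), 351--360.

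\bibitem{LT} C. Lattanzio and A. E. Tzavaras, \emph{From gas dynamics with large friction to gradient flows describing diffusion theories}, Comm. Partial Differential Equations 42 (2017), 261--290.

\bibitem{Loeper} G. Loeper, \emph{Uniqueness of the solution to the Vlasov-Poisson system with bounded density}, J. Math. Pures Appl. 86 (2006), 68--79.

\bibitem{MMS} D. Matthes, R. J. McCann and G. Savar\'e, \emph{A family of nonlinear fourth order equations of gradient flow type}, Comm. Partial Differential Equations 34 (2009), 1352--1397.

\bibitem{McCann} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{Natalini} R. Natalini, \emph{The bipolar hydrodynamic model for semiconductors and the drift-diffusion equations}, J. Math. Anal. Appl. 198 (1996), 262--281.

\bibitem{PSX} Y.-J. Peng, L.-Y. Shou and J. Xu, \emph{Global relaxation limit for the one-fluid Euler-Poisson system with large smooth data}, arXiv:2606.18015.

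\bibitem{Sant} F. Santambrogio, \emph{Optimal Transport for Applied Mathematicians}, Birkh\"auser, 2015.

\bibitem{SO} T. Sato and H. Okuda, \emph{Ion-acoustic double layers}, Phys. Rev. Lett. 44 (1980), 740--743.

\bibitem{WXM} S. Wang, Z. Xin and P. A. Markowich, \emph{Quasi-neutral limit of the drift diffusion models for semiconductors: the case of general sign-changing doping profile}, SIAM J. Math. Anal. 37 (2006), 1854--1889.

\end{thebibliography}

\end{document}
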